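\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Square function inequality between 2 and 3]{The sharp square function inequality between 2 and 3 on the Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $2<p<3$, and let $Sf$ be the dyadic square function of $f:\{-1,1\}^{n}\to\R$. We prove that
\begin{align*}
\|f\|_{p}\leq \big(2^{1-1/p}-1\big)\sqrt{\frac{2^{1/p}+1}{2^{1/p}-1}}\;\|Sf\|_{p},
\end{align*}
and that no smaller constant works for all $n$. This is the range of exponents left open by Davis (1976) and Wang (1991), and the only one in which the best constant differs from the Brownian one. The same expression is the best constant in the reverse inequality for $p$ slightly below $2$.
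\end{abstract}
\maketitle

\section{A constant which is not Gaussian}
Let $n\geq 1$, and let $\E$ denote the average over the Hamming cube $\{-1,1\}^{n}$. For $f:\{-1,1\}^{n}\to\R$ let $f_{k}$ be the average of $f$ over the coordinates $x_{k+1},\ldots,x_{n}$, so that $f_{0}=\E f$ and $f_{n}=f$. The \emph{dyadic square function} of $f$ is
\begin{align*}
Sf\stackrel{\mathrm{def}}{=}\Big(f_{0}^{2}+\sum_{k=1}^{n}(f_{k}-f_{k-1})^{2}\Big)^{1/2}.
\end{align*}
Binary expansion identifies it with the square function of the Haar system on $[0,1]$. By Paley's theorem \cite{Paley}, $\|f\|_{p}$ and $\|Sf\|_{p}$ are comparable for $1<p<\infty$, uniformly in $n$. The best constant in $\|f\|_{p}\leq C\|Sf\|_{p}$ was found by Davis \cite{Davis} for $0<p\leq 2$ and by Wang \cite{Wang} for $p\geq 3$. In both cases it is the constant for stopped Brownian motion. To our knowledge the case $2<p<3$ has remained open since then; see \cite{Os} for an account of the subject. Put
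\begin{align*}
C_{p}\stackrel{\mathrm{def}}{=}\big(2^{1-1/p}-1\big)\sqrt{\frac{2^{1/p}+1}{2^{1/p}-1}},\qquad p>1.
\end{align*}

\begin{theorem}\label{mth}
Let $2<p<3$. For every $n\geq 1$ and every $f:\{-1,1\}^{n}\to\R$,
\begin{align}\label{mineq}
\|f\|_{p}\leq C_{p}\,\|Sf\|_{p},
\end{align}
and $C_{p}$ is the smallest constant with this property.
\end{theorem}

At the endpoints the formula gives the known values $C_{2}=1$ and $C_{3}=\sqrt3$. In Section~\ref{appl} we extend \eqref{mineq} to conditionally symmetric martingales in Hilbert spaces, show that $C_{p}$ is strictly larger than the Brownian constant, and treat the reverse inequality for $p$ slightly below $2$.

\section{Proof of the theorem}\label{sec2}
We write $C=C_{p}$ and
\begin{align*}
\eta=2^{1/p}-1,\qquad s_{*}=\frac{\eta}{2+\eta},\qquad y_{*}=\eta^{2},\qquad \tau_{*}=s_{*}+y_{*}=(1+\eta)^{2}s_{*}.
\end{align*}
Then $C=(1-\eta)/\sqrt{\tau_{*}}$.

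The constant comes from the following example, which works for all $p>1$. A gambler starts with $f_{0}=1$, always bets the fraction $\eta$ of the current fortune, and stops after the first loss. Thus $f_{k}=(1+\eta x_{k})f_{k-1}$ if $x_{1}=\dots=x_{k-1}=1$, and $f_{k}=f_{k-1}$ otherwise. With probability $2^{-k}$ the first loss occurs at time $k\leq n$, and then
\begin{align*}
f=(1-\eta)(1+\eta)^{k-1},\qquad (Sf)^{2}=1-s_{*}+s_{*}(1+\eta)^{2k}.
\end{align*}
Since $(1+\eta)^{p}=2$, the point $(1,\ldots,1)$ contributes $O(1)$ to both $p$-th moments, and
\begin{align}\label{example}
\frac{\E|f|^{p}}{\E(Sf)^{p}}=\frac{\frac n2(1-\eta)^{p}+O(1)}{n\,s_{*}^{p/2}+O(1)}\longrightarrow C^{p}\quad\text{as}\quad n\to\infty .
\end{align}
So the constant in \eqref{mineq} cannot be lowered. The inequality itself follows by Burkholder's method \cite{Bur} from the next lemma.

\begin{lemma}\label{mlemma}
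Let $2<p<3$. There are $c>0$ and a continuous function $U:\R\times[0,\infty)\to\R$, even in $x$, with $U(\lambda x,\lambda^{2}t)=\lambda^{p}U(x,t)$ for $\lambda>0$, such that for all $x,a\in\R$ and $t\geq 0$
\begin{align}
U(x,t)&\geq c\,\big(|x|^{p}-C^{p}t^{p/2}\big),\label{obst}\\
U(x,t)&\geq \tfrac12\big(U(x+a,t+a^{2})+U(x-a,t+a^{2})\big).\label{main}
\end{align}
\end{lemma}

Indeed, let $t_{k}=f_{0}^{2}+\sum_{j\leq k}(f_{j}-f_{j-1})^{2}$. We have $f_{k+1}=f_{k}+x_{k+1}g$ and $t_{k+1}=t_{k}+g^{2}$, where $g$ depends only on $x_{1},\ldots,x_{k}$. Hence $U(f_{k},t_{k})$ is a supermartingale by \eqref{main}. Taking $x=t=0$ in \eqref{main} gives $U(f_{0},f_{0}^{2})\leq U(0,0)=0$. Therefore
\begin{align*}
c\,\E\big(|f|^{p}-C^{p}(Sf)^{p}\big)\leq\E\,U(f_{n},t_{n})\leq U(f_{0},f_{0}^{2})\leq 0,
\end{align*}
which is \eqref{mineq}.

\section{Proof of Lemma~\ref{mlemma}}\label{sec3}
As in \cite{Davis,Wang}, we take $U$ equal to the right hand side of \eqref{obst} on one side of the parabola $|x|=C\sqrt t$. On the other side those papers use a solution of the backward heat equation. We use instead a sum of four monomials, with coefficients chosen so that the gambler's jump $(x,t,a)=(1,s_{*},\eta)$ is a point of tangency in \eqref{main}. A convexity argument then gives \eqref{main} for all moderate jumps. Long jumps are handled by differentiating in $a$, a device also used in \cite{Wang,IV}.

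Throughout,
\begin{align*}
\eps=p-2,\qquad\delta=3-p,\qquad\theta=\eps\delta,\qquad\kappa=\frac{p(p-1)}2 .
\end{align*}
In Lemmas~\ref{series}--\ref{choice} we allow $2\leq p<3$; the value $p=2$ is needed in Section~\ref{appl}. Define
\begin{align*}
\mu_{0}=1,\qquad\frac{\mu_{j+1}}{\mu_{j}}=\frac{(2j+1+\delta)(2j+2+\delta)}{(2j+1)(2j+2)},\qquad\beta_{j}=\frac{\mu_{j}}{(2j+1)(2j+2)},
\end{align*}
and for $0\leq y<1$ let
\begin{align*}
\alpha(y)=\sum_{j\geq0}\mu_{j+1}y^{j},\qquad\beta(y)=\sum_{j\geq0}\beta_{j}y^{j},\qquad\gamma(y)=\sum_{j\geq0}\frac{2\beta_{j}\,y^{j+1}}{(2j+3)(2j+4)} .
\end{align*}
If $M_{q}=\frac12\big((1+a)^{q}+(1-a)^{q}\big)$ and $y=a^{2}$, the binomial series gives
\begin{align}\label{binom}
M_{p-4}=1+y\alpha,\qquad M_{p-2}=1-\theta y\beta,\qquad M_{p}=1+\kappa y(1-\theta\gamma).
\end{align}
For $x>0$, $t\geq0$ and parameters $\omega,D,E$ consider
\begin{align*}
V(x,t)\stackrel{\mathrm{def}}{=}\frac{\omega}{\kappa}\,x^{p}-x^{p-2}t-\theta D\,x^{p-4}t^{2}-\frac{2\theta E}{p-1}\,x\,t^{(p-1)/2}.
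\end{align*}
Let $0<a<1$, $y=a^{2}$ and $\tau=t+y$. By \eqref{binom},
\begin{align}\label{defect}
\tfrac12\big(V(1+a,\tau)+V(1-a,\tau)\big)-V(1,t)=y\,\big(\omega-1-\theta\,G(\tau,y)\big),
\end{align}
where
\begin{align*}
G(\tau,y)&=D\big(\tau^{2}\alpha(y)+2\tau-y\big)-\tau\beta(y)+\omega\gamma(y)+E\,L(\tau,y),\\
L(\tau,y)&=\int_{0}^{1}(\tau-vy)^{-\delta/2}\,dv .
\end{align*}
We want $G$ to attain its minimum at $(\tau_{*},y_{*})$. First we collect some facts about the three series. Put
\begin{align*}
\xi(y)=(1-y)\frac{\alpha'(y)}{\alpha(y)}-1 .
\end{align*}

\begin{lemma}\label{series}
On $[0,\frac13]$ the function $\xi$ is nondecreasing, and
\begin{align}
&\frac{\mu_{1}-1}{3}\leq\xi\leq\frac{3\delta}4,\qquad\alpha\geq\frac{\mu_{1}}{1-y}\geq\frac{3\delta}{1-y},\qquad\frac12\leq\beta\leq\frac12+\frac{y\alpha}{12},\label{s1}\\
&\frac59\,\xi\beta\leq(1-y)\beta'\leq\frac{\mu_{1}}6\,\beta,\qquad(1-y)\beta''\leq\frac45(1+\xi)\beta'.\label{s2}
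\end{align}
At the point $(\tau,y)=(\tau_{*},y_{*})$ we have
\begin{align}\label{s3}
\begin{split}
&0.182<\tau<0.344,\qquad y\leq\tau/2,\qquad\tau\alpha\leq\sqrt2,\qquad\tau^{2}\alpha'\leq1,\\
&\beta<0.55,\qquad\beta'\geq\tau\alpha'/10,\qquad\gamma<0.02,\qquad 1/12\leq\gamma'<0.09 .
\end{split}
\end{align}
\end{lemma}

\begin{proof}
We use the following standard fact: the average of a nondecreasing sequence with positive weights $\pi_{j}$ does not decrease when all ratios $\pi_{j+1}/\pi_{j}$ are increased. For $\delta=1$ we have
\begin{align}\label{closed}
\mu_{j}=2j+1,\qquad\alpha=\frac{3-y}{(1-y)^{2}},\qquad\xi=\frac{2}{3-y},\qquad\beta=-\frac{\log(1-y)}{2y}.
\end{align}

The last two claims in \eqref{s1} hold because $\mu_{j}$ increases in $j$, $\mu_{1}=\frac12(1+\delta)(2+\delta)\geq3\delta$, and $\beta_{j}\leq\mu_{j}/12$ for $j\geq1$. Next, $\xi$ is the average, with weights $\mu_{j+1}y^{j}$, of the increasing sequence
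\begin{align*}
(j+1)\Big(\frac{\mu_{j+2}}{\mu_{j+1}}-1\Big)=\delta\cdot\frac{2j+2}{2j+3}\cdot\frac{4j+7+\delta}{4j+8}.
\end{align*}
So $\xi$ is nondecreasing, and $\xi(0)=\delta(7+\delta)/12\geq(\mu_{1}-1)/3$. Bounding the last factor by $1$ and replacing $\delta$ by $1$ in the weights, we get $\xi\leq2\delta/(3-y)\leq3\delta/4$.

To prove \eqref{s2}, put
\begin{align*}
\rho_{j}=\frac{(j+1)\beta_{j+1}}{\beta_{j}}=j-\eps+\frac{(1+\eps)(2+\eps)}{2j+4}-\frac{\eps(1+\eps)}{2(2j+3)}.
\end{align*}
Then $\rho_{0}=\mu_{1}/6$ and $\rho_{1}=\frac45(1+\xi(0))$. The number
\begin{align*}
1-(\rho_{j+1}-\rho_{j})=\frac{2(1+\eps)(2+\eps)}{(2j+4)(2j+6)}-\frac{\eps(1+\eps)}{(2j+3)(2j+5)}
\end{align*}
is positive. It equals $(1+\eps)(10+\eps)/60$ for $j=0$ and is at most $1/4$ for $j\geq1$. Thus $\frac35\leq\rho_{j+1}-\rho_{j}\leq1$, and
\begin{align*}
(1-y)\beta'&=\sum_{j\geq0}(\rho_{j}-j)\beta_{j}y^{j}\leq\rho_{0}\beta,\\
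(1-\tfrac35y)\beta'&=\sum_{j\geq0}(\rho_{j}-\tfrac35j)\beta_{j}y^{j}\geq\rho_{0}\beta,\\
(1-y)\beta''&=\sum_{j\geq1}(\rho_{j}-j+1)\,j\beta_{j}y^{j-1}\leq\rho_{1}\beta'.
\end{align*}
This gives \eqref{s2}, since $(1-y)/(1-\frac35y)\geq\frac56$ and $\rho_{0}\geq\frac\delta2\geq\frac23\xi$.

It remains to prove \eqref{s3}. We have $y_{*}/\tau_{*}=1-2^{-2/p}\leq\frac12$. The numbers $y_{*}$, $\tau_{*}$ and $\mu_{j}$ are nonincreasing in $p$, and $\tau_{*}=0.1825\ldots$ for $p=3$. So the other upper bounds need to be checked only for $p=2$. There $y=3-2\sqrt2$ and $\tau=2y=0.3431\ldots$, and \eqref{closed} gives $\tau\alpha=\sqrt2$, $\tau^{2}\alpha'=1$, $\beta=0.5485\ldots$, and
\begin{align*}
\gamma'\leq\frac1{12}+\frac y{30}+\frac{y^{2}}{56(1-y)}<0.09,\qquad\gamma\leq y\gamma'<0.02 .
\end{align*}
Clearly $\gamma'\geq\gamma'(0)=1/12$. Finally, $\beta'/\alpha'$ is the average of
\begin{align*}
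\frac{1}{(2j+1+\delta)(2j+2+\delta)},\qquad j\geq1,
\end{align*}
with weights $j\mu_{j+1}y^{j-1}$. This sequence decreases in $j$ and in $\delta$. Hence $\beta'/(\tau\alpha')$ is smallest for $p=2$, where it equals $\tau\beta'=(1-y)^{-1}-2\beta=0.110\ldots$.
\end{proof}

Let
\begin{align*}
\bar\nu=\frac{\beta(y_{*})}{1+\tau_{*}\alpha(y_{*})}.
\end{align*}
By \eqref{s3}, $\bar\nu>1/5$. The next lemma is the source of convexity.

\begin{lemma}\label{concave}
If $0\leq\nu\leq\bar\nu$, then $h=(\beta-\nu)^{2}/\alpha$ satisfies $h''<0$ on $[0,\frac13]$.
\end{lemma}

\begin{proof}
Let $N=\beta-\nu$. In the next two displays $\alpha$ stands for $\alpha(y_{*})$. By \eqref{s1},
\begin{align*}
N(0)\geq\frac12-\bar\nu\geq\frac{\alpha\,(6\tau_{*}-y_{*})}{12(1+\tau_{*}\alpha)}>0,
\end{align*}
and so
\begin{align*}
\frac{\mu_{1}}{12N(0)}\leq\frac{\mu_{1}/\alpha+\mu_{1}\tau_{*}}{6\tau_{*}-y_{*}}\leq\frac{1-y_{*}+\tau_{*}+3\tau_{*}\xi(0)}{6\tau_{*}-y_{*}}\leq1.1+0.55\,\xi(0).
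\end{align*}
The last step uses $y_{*}\leq\tau_{*}/2$ and $5.55\,\tau_{*}\geq1$.

Now let $0\leq y\leq\frac13$ and $q=(1-y)N'/N$. Since $\mu_{1}\leq3$, \eqref{s2} gives
\begin{align*}
\tfrac59\,\xi N\leq(1-y)N'\leq\tfrac{1}{12}\mu_{1}+\tfrac12\big(N-N(0)\big).
\end{align*}
Hence $\frac59\xi\leq q\leq1.1+0.55\,\xi$. With $\lambda=\alpha'/\alpha=(1+\xi)/(1-y)$ we have
\begin{align*}
\frac{h''}h=2\frac{N''}N+2\Big(\frac{N'}N\Big)^{2}-4\lambda\frac{N'}N+\lambda^{2}-\lambda'.
\end{align*}
Using $\xi'\geq0$ and the bound for $\beta''$ in \eqref{s2}, we obtain
\begin{align*}
(1-y)^{2}\,\frac{h''}h\leq2q^{2}-\frac{12}5(1+\xi)\,q+\xi(1+\xi).
\end{align*}
The right hand side is convex in $q$. At $q=\frac59\xi$ it equals $\xi(\frac{23}{81}\xi-\frac13)$, and at $q=1.1+0.55\,\xi$ it equals $-0.22-0.54\,\xi+0.285\,\xi^{2}$. Both are negative, because $0<\xi\leq\frac34$.
\end{proof}

We now choose the parameters. For $\frac1{13}\leq\nu\leq\bar\nu$ define $D$, $E$ and $\omega$ by
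\begin{align}\label{param}
\begin{split}
&D=\frac{\beta-\nu}{2\tau\alpha},\qquad E=\frac{2D-\nu}{-L_{\tau}},\\
&\omega(1-\theta\gamma)=1+\theta\big[D(\tau^{2}\alpha+2\tau-y)-\tau\beta+EL\big],
\end{split}
\end{align}
where everything is evaluated at $(\tau_{*},y_{*})$. These formulas ensure that
\begin{align}\label{tangent}
G_{\tau}(\tau_{*},y_{*})=0,\qquad\omega-1=\theta\,G(\tau_{*},y_{*}).
\end{align}
The condition $\nu\leq\bar\nu$ means that $2D\geq\nu$. Since $L_{\tau}<0$, we get $D>0$ and $E\geq0$. Since $\theta\leq\frac14$, we also get $\omega\geq1-\theta\tau\beta>0.95$. For later use we note that, by \eqref{s1},
\begin{align}\label{dbound}
d\stackrel{\mathrm{def}}{=}\frac{2\delta D}{C^{2}}=\frac{\delta(\beta-\nu)}{\alpha(1-\eta)^{2}}\leq\frac{11}{78}\cdot\frac{1+\eta}{1-\eta}+\frac{\eta^{2}}{12(1-\eta)^{2}}\leq\frac{11(1+\sqrt2)}{78}+\frac1{24}<0.39 .
\end{align}

\begin{lemma}\label{choice}
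There is $\nu\in(\frac1{13},\bar\nu)$ such that $G(\tau,y)\geq G(\tau_{*},y_{*})$ whenever $0<y\leq\min\{\tau,\frac13\}$.
\end{lemma}

\begin{proof}
We first find $\nu$ with $G_{y}(\tau_{*},y_{*})=0$; in this part all quantities are evaluated at $(\tau_{*},y_{*})$. The number $\sigma=-L_{y}/L_{\tau}$ is the average of $v\in[0,1]$ with the increasing weight $(\tau-vy)^{-1-\delta/2}$, so $\frac12\leq\sigma\leq1$. By \eqref{param},
\begin{align*}
G_{y}=D(\tau^{2}\alpha'-1)-\tau\beta'+\omega\gamma'+\sigma(2D-\nu).
\end{align*}

Let $\nu=\frac1{13}$. Then $\beta-\nu\geq\frac{11}{13}\beta$, and \eqref{s1}, \eqref{s2} give
\begin{align*}
D\tau^{2}\alpha'-\tau\beta'\geq\frac{\tau\beta}{1-y}\Big(\frac{11}{26}(1+\xi)-\frac{1+3\xi}6\Big)>0 .
\end{align*}
Hence $G_{y}>\omega\gamma'-\nu>\frac{0.95}{12}-\frac1{13}>0$.

Let $\nu=\bar\nu$. Then $E=0$ and $D=\bar\nu/2>\frac1{10}$. The square bracket in \eqref{param} equals $-D(\tau^{2}\alpha+y)<0$, so $\omega<1.01$. By \eqref{s3},
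\begin{align*}
G_{y}\leq-\frac{1-\tau^{2}\alpha'}{10}-\frac{\tau^{2}\alpha'}{10}+1.01\cdot0.09<0 .
\end{align*}
By continuity, $G_{y}(\tau_{*},y_{*})=0$ for some $\nu$ in between. Fix this $\nu$.

For general $(\tau,y)$ we complete the square:
\begin{align*}
G=D\alpha\Big(\tau-\frac{\beta-\nu}{2D\alpha}\Big)^{2}+\widetilde G,\qquad\widetilde G=-\frac{h}{4D}+(2D-\nu)\tau-Dy+\omega\gamma+EL .
\end{align*}
The square vanishes at $(\tau_{*},y_{*})$ by the definition of $D$. So at this point $\widetilde G=G$ and $\nabla\widetilde G=\nabla G=0$. The functions $\gamma$ and $L$ are convex, and so is $-h$ by Lemma~\ref{concave}. Thus $\widetilde G$ is convex on the convex set $0<y\leq\min\{\tau,\frac13\}$, and there $G\geq\widetilde G\geq G(\tau_{*},y_{*})$.
\end{proof}

For the rest of this section $2<p<3$, and $\nu$ is given by Lemma~\ref{choice}. By \eqref{defect}, \eqref{tangent} and homogeneity,
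\begin{align}\label{mainV}
V(x,t)\geq\tfrac12\big(V(x+a,t+a^{2})+V(x-a,t+a^{2})\big)\quad\text{if}\quad a^{2}\leq x^{2}/3,
\end{align}
with equality at $(x,t,a)=(1,s_{*},\eta)$. Letting $a\to0$ gives
\begin{align}\label{heat}
\tfrac12V_{xx}+V_{t}\leq0\quad\text{for}\quad x,t>0 .
\end{align}

For any values of the parameters, $V(1+\eta,\tau_{*})=(1+\eta)^{p}V(1,s_{*})=2V(1,s_{*})$. So at $(\tau_{*},y_{*})$ the left hand side of \eqref{defect} equals $\frac12V(1-\eta,\tau_{*})=\frac12\tau_{*}^{p/2}V(C,1)$. For our parameters this vanishes. For $\omega=1$ and $D=E=0$ it equals $\theta y(\tau\beta-\gamma)$, which is positive by \eqref{s3}. These two observations give
\begin{align}\label{zero}
V(C,1)=0,\qquad C^{2}>\kappa>1 .
\end{align}

Put
\begin{align*}
w(r)=-V_{t}(r,1)=r^{\eps}+2\theta D\,r^{\eps-2}+\theta E\,r,
\end{align*}
and define $c>0$ by $\frac p2\,c\,C^{p}=w(C)$. Let $W(x,t)=c(|x|^{p}-C^{p}t^{p/2})$ and
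\begin{align*}
U(x,t)\stackrel{\mathrm{def}}{=}
\begin{cases}
V(|x|,t),&|x|>C\sqrt t,\\
W(x,t),&|x|\leq C\sqrt t .
\end{cases}
\end{align*}
On the curve $x=C\sqrt t$ both $V$ and $W$ vanish and $V_{t}=W_{t}$, so their gradients agree. Hence $U$ is continuous, and it is of class $C^{1}$ for $t>0$. The next lemma contains \eqref{obst}.

\begin{lemma}\label{major}
We have $w(r)\geq w(C)$ for $r\geq C$, and $w(r)\leq w(C)$ for $\frac45C\leq r\leq C$. Consequently $V(x,t)\geq W(x,t)$ whenever $x>0$ and $x\geq\frac45C\sqrt t$.
\end{lemma}

\begin{proof}
With $d$ as in \eqref{dbound},
\begin{align}\label{wz}
w(Cz)=C^{\eps}z^{\eps}\big(1+\eps d\,z^{-2}\big)+\theta ECz .
\end{align}
This increases for $z\geq1$, because $(2-\eps)d<1$. For $\frac45\leq z\leq1$ we have $0.39(z^{-2}-1)\leq\log\frac1z$, since this holds at both endpoints and the left hand side is convex in $\log z$. Hence for such $z$
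\begin{align*}
\frac{1+\eps d\,z^{-2}}{1+\eps d}\leq1+\eps\log\frac1z\leq z^{-\eps},
\end{align*}
and $w(Cz)\leq w(C)$. Finally,
\begin{align*}
\partial_{t}(V-W)=t^{\eps/2}\big(w(C)-w(x/\sqrt t)\big).
\end{align*}
So for fixed $x$ the minimum of $V-W$ over the stated range of $t$ is attained at $t=x^{2}/C^{2}$, where it is zero.
\end{proof}

Let $u(r)=U(r,1)$ and $\widetilde w(r)=-U_{t}(r,1)=w(\max\{|r|,C\})$. Long jumps are controlled by
\begin{align*}
T(r_{-},r_{+})=\frac{u'(r_{+})-u'(r_{-})}2-\frac{r_{+}-r_{-}}2\big(\widetilde w(r_{+})+\widetilde w(r_{-})\big).
\end{align*}

\begin{lemma}\label{long}
If $-1\leq r_{-}\leq\frac45C$ and $|r_{-}|\leq r_{+}\leq r_{-}+2$, then $T(r_{-},r_{+})\leq0$.
\end{lemma}

\begin{proof}
By \eqref{zero}, $|r_{-}|<C$, and
\begin{align}\label{inner}
\frac12u''(r)=\frac{p-1}{C^{2}}\Big|\frac rC\Big|^{\eps}w(C)\leq\Big(1-\frac\eps p\Big)w(C)\quad\text{for}\quad|r|<C .
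\end{align}
This settles the case $r_{+}\leq C$. Otherwise $r_{+}=Cz$ with $1<z\leq\frac45+\frac2C\leq2.8$. By \eqref{heat}, $\frac12u''\leq w$ on $(C,\infty)$. Together with \eqref{inner} this gives
\begin{align*}
T\leq{}&-(C-r_{-})\Big[\frac\eps p\,w(C)+\frac{w(r_{+})-w(C)}2\Big]\\
&+\Big[\int_{C}^{r_{+}}w(r)\,dr-\frac{r_{+}-C}2\big(w(r_{+})+w(C)\big)\Big].
\end{align*}
The first bracket is positive by Lemma~\ref{major}, and $C-r_{-}\geq C/5$. By \eqref{wz}, $w(C)\geq C^{\eps}$ and $w(r_{+})-w(C)\geq C^{\eps}(z^{\eps}-1-\eps d)$.

The second bracket is the error of the trapezoid rule. Since $w(r)-r^{\eps}$ is convex, it is at most the error for $r^{\eps}$, which is
\begin{align*}
C^{1+\eps}\,\frac{\eps\delta}2\int_{1}^{z}(v-1)(z-v)\,v^{\eps-2}\,dv .
\end{align*}
For $v\leq2.8$ we have $\log(\delta v^{\eps})\leq\log(1-\eps)+1.03\,\eps\leq0.03\,\eps-\eps^{2}/2$, so $\delta v^{\eps}\leq1.001$. Also
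\begin{align*}
J(z)\stackrel{\mathrm{def}}{=}\frac12\int_{1}^{z}\frac{(v-1)(z-v)}{v^{2}}\,dv=\frac{z+1}2\log z-z+1 .
\end{align*}
Altogether,
\begin{align}\label{Tbound}
\frac{T}{\eps\,C^{1+\eps}}\leq1.001\,J(z)-\frac1{5p}-\frac{z^{\eps}-1}{10\,\eps}+0.039 .
\end{align}
The right hand side is convex in $z\geq1$. At $z=1$ it is less than $-\frac1{15}+0.039<0$. Since $J(2.8)=0.1562\ldots$ and $2.8>e$, at $z=2.8$ it is less than
\begin{align*}
0.157-\Big(\frac1{10}-\frac\eps{20}\Big)-\Big(\frac1{10}+\frac\eps{20}\Big)+0.039=-0.004 .
\end{align*}
So it is negative on $[1,2.8]$.
\end{proof}

We can now prove \eqref{main}. By symmetry and continuity we may assume that $x>0$, $t>0$ and $a\geq0$. Put
\begin{align*}
\Phi(a)=\tfrac12\big(U(x+a,t+a^{2})+U(x-a,t+a^{2})\big)-U(x,t),\qquad r_{\pm}=\frac{x\pm a}{\sqrt{t+a^{2}}}.
\end{align*}

Suppose first that $x\geq C\sqrt t$. As $a$ goes from $0$ to $\infty$, the number $r_{-}$ decreases strictly from $x/\sqrt t$ to $-1$. Let $a_{0}$ be the point where $r_{-}=\frac45C$. If $a\leq a_{0}$, then $x-a\geq\frac45a$, so $a^{2}\leq\frac{25}{81}x^{2}<\frac13x^{2}$. By Lemma~\ref{major}, $U\leq V$ at both points $(x\pm a,t+a^{2})$, while $U(x,t)=V(x,t)$. Thus $\Phi(a)\leq0$ by \eqref{mainV}. If $a\geq a_{0}$, then by homogeneity and Lemma~\ref{long},
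\begin{align*}
\Phi'(a)=(t+a^{2})^{(p-1)/2}\,T(r_{-},r_{+})\leq0,
\end{align*}
and therefore $\Phi(a)\leq\Phi(a_{0})\leq0$.

Suppose now that $x<C\sqrt t$. For fixed $x$ and $a$,
\begin{align*}
\partial_{t}\Phi=t^{\eps/2}w(C)-(t+a^{2})^{\eps/2}\,\frac{\widetilde w(r_{+})+\widetilde w(r_{-})}2\leq0,
\end{align*}
because $\widetilde w\geq w(C)$. So $\Phi$ does not exceed its value at $t=x^{2}/C^{2}$, which is covered by the first case. Lemma~\ref{mlemma} is proved.

\section{Applications}\label{appl}
Wang \cite{Wang} worked with \emph{conditionally symmetric} martingales $(f_{k})_{k\geq0}$ in a real Hilbert space $\mathbb H$. This means that, given the past, $f_{k}-f_{k-1}$ and $f_{k-1}-f_{k}$ have the same distribution. The square function is defined as before, with $|\cdot|$ the norm of $\mathbb H$. Without symmetry the best constant for $p\geq2$ is $p-1$, by Burkholder \cite{Bur}. Theorem~\ref{mth} extends to Wang's setting.

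\begin{theorem}\label{hilbert}
Let $2<p<3$. Every conditionally symmetric martingale in $\mathbb H$ satisfies $\sup_{k}\|f_{k}\|_{p}\leq C_{p}\|Sf\|_{p}$.
\end{theorem}

\begin{proof}
The function $u'(r)/r$ is increasing for $r>0$. This is clear for $r\leq C$. For $r\geq C$,
\begin{align*}
\Big(\frac{u'(r)}r\Big)'=\frac{\eps p\omega}\kappa\,r^{\eps-1}+\eps(2-\eps)r^{\eps-3}\Big(1-\frac{(4-\eps)\delta D}{r^{2}}\Big)+\frac{2\theta E}{(p-1)r^{2}}>0,
\end{align*}
since $4\delta D/C^{2}=2d<1$. Hence $s\mapsto U(\sqrt s,\tau)$ is convex for $\tau>0$. For $x,a\in\mathbb H$ we have $|x\pm a|^{2}=|x|^{2}+|a|^{2}\pm2\langle x,a\rangle$. So, for given $|x|$ and $|a|$, the sum $U(|x+a|,\tau)+U(|x-a|,\tau)$ is largest when $x$ and $a$ are collinear. Therefore \eqref{main} holds for $U(|x|,t)$ on $\mathbb H\times[0,\infty)$. By homogeneity, $|U(x,t)|\leq K(|x|^{p}+t^{p/2})$ for some $K$. Thus the supermartingale argument of Section~\ref{sec2} applies whenever $Sf\in L^{p}$.
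\end{proof}

A recurring question is whether a sharp Gaussian inequality keeps its constant in the discrete setting. Ivanisvili and Volberg \cite{IV} showed that it does for
\begin{align*}
\Re\,\E\,(f+i|\nabla f|)^{3/2}\leq\Re\,(\E f)^{3/2}.
\end{align*}
Ivanisvili, Nazarov and Volberg \cite{INV} explained this by a duality between gradient inequalities on the cube and inequality \eqref{main}. Under this duality $\Re\,z^{3/2}$ corresponds to $x^{3}-3xt$, and the classical Poincar\'e inequality corresponds to $x^{2}-t$. These two polynomials satisfy \eqref{main} with equality, and they account for the values $C_{3}=\sqrt3$ and $C_{2}=1$. Between these exponents the answer for the square function is negative.

Indeed, let $H_{p}$ be the Hermite function, that is, the solution of $H''-rH'+pH=0$ with $H_{p}(r)\sim r^{p}$ as $r\to\infty$. Let $z_{p}$ be its largest zero. Davis \cite{Davis} proved that for $p\geq2$ the number $z_{p}$ is the best constant in $\|B_{\zeta}\|_{p}\leq z_{p}\|\zeta^{1/2}\|_{p}$, where $B$ is a standard Brownian motion and $\zeta$ ranges over bounded stopping times. We claim that
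\begin{align*}
z_{p}<C_{p}\quad\text{for}\quad2<p<3 .
\end{align*}
By \eqref{heat}, $u''-ru'+pu\leq0$ on $(C,\infty)$. This expression is a finite sum of powers of $r$ in which $r^{p-6}$ has a nonzero coefficient, so it vanishes on no interval. If $z_{p}\geq C$, then $u(z_{p})\geq0$ by \eqref{obst}, and integration by parts gives the contradiction
\begin{align*}
0>\int_{z_{p}}^{\infty}(u''-ru'+pu)\,H_{p}\,e^{-r^{2}/2}\,dr=u(z_{p})H_{p}'(z_{p})\,e^{-z_{p}^{2}/2}\geq0 .
\end{align*}

We finish with the reverse inequality. Its best constant is known for $p\geq2$ from \cite{Davis,Wang}, and these papers leave open the case $1<p<2$. Our construction continues across $p=2$.

\begin{theorem}\label{below}
There is $p_{0}\in(1,2)$ such that for $p_{0}<p<2$, every $n\geq1$ and every $f:\{-1,1\}^{n}\to\R$,
\begin{align*}
\|f\|_{p}\geq C_{p}\,\|Sf\|_{p},
\end{align*}
and $C_{p}$ is the largest constant with this property.
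\end{theorem}

\begin{proof}
Optimality follows from \eqref{example}. For $p=2$ we proved the following strict inequalities: $h''<0$ on a compact set of pairs $(y,\nu)$, the two sign conditions for $G_{y}$, and \eqref{dbound}. By continuity they persist for $p<2$ close to $2$, and so does Lemma~\ref{choice}. As $p\to2$, the parameters $D>0$ and $E\geq0$ stay bounded, while $\omega$, $C$ and $w(C)$ tend to $1$. In particular $c>0$. Define $U$ as before. Now $\eps<0$, and we repeat the rest of Section~\ref{sec3} for $U/\eps$.

Since $\theta/\eps=\delta>0$, inequalities \eqref{mainV} and \eqref{heat} hold for $V/\eps$. The argument for \eqref{zero} gives $V(C,1)=0$ and $C^{2}<\kappa$. By \eqref{wz},
\begin{align*}
\frac{w(Cz)-w(C)}\eps=C^{\eps}\varphi(z)+\delta EC(z-1),\qquad\varphi(z)=\frac{z^{\eps}-1}\eps+d\,(z^{\eps-2}-1).
\end{align*}
For small $|\eps|$ we have $(2-\eps)d<0.81$, so $\varphi'>0$ on $[0.9,\infty)$. On $[0.8,0.9]$ we have $\varphi(z)\leq\log z+0.39(z^{-2}-1)+o(1)<0$. Hence Lemma~\ref{major} holds for $w/\eps$, $V/\eps$ and $W/\eps$.

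Next we show that $T/\eps\leq0$ in the range of Lemma~\ref{long}. Since $C^{2}<\kappa$ and $\eps<0$, inequality \eqref{inner} is reversed, that is,
\begin{align*}
\frac{\frac12u''(r)-w(C)}\eps\leq-\frac{w(C)}p\quad\text{for}\quad0<|r|<C .
\end{align*}
As $u''$ is integrable near $0$, this settles the case $r_{+}\leq C$. If $r_{-}\geq-C$ and $r_{+}=Cz>C$, then $z\leq2.8+o(1)$, and the proof of \eqref{Tbound} gives
\begin{align*}
\frac T\eps\leq J(z)-\frac{1+\log z}{10}+0.039+o(1)\leq-0.004+o(1).
\end{align*}
If $-1\leq r_{-}<-C$, then $C<r_{+}\leq1+o(1)$. So $(\widetilde w-w(C))/\eps=o(1)$ on $[r_{-},r_{+}]$, and $T/\eps\leq-2Cw(C)/p+o(1)<0$. All these $o(1)$ terms are uniform.

The last part of Section~\ref{sec3} now applies to $\Phi/\eps$. For $a\leq a_{0}$ we have $a^{2}/x^{2}\leq(1+\frac45C)^{-2}<\frac13$. For $x<C\sqrt t$ we have $\partial_{t}\Phi/\eps\leq0$, because $t^{\eps/2}/\eps$ is increasing and $\widetilde w/\eps\geq w(C)/\eps$. Thus $U/\eps$ satisfies \eqref{main} and majorizes $W/\eps$. As in Section~\ref{sec2} we obtain $\frac c\eps\,\E\big(|f|^{p}-C^{p}(Sf)^{p}\big)\leq0$, which is the claim.
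\end{proof}

By \eqref{example}, no constant larger than $C_{p}$ can work in the reverse inequality for any $1<p<2$. We expect Theorem~\ref{below} to hold on this whole interval, but we have not proved it.

\end{document}
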